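# Kähler solvmanifolds via Liouville's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hasegawa proved that a compact solvmanifold is Kähler if and only if it is a finite quotient of a complex torus which is also a complex torus bundle over a complex torus. We give a short direct proof. It uses neither the Arapura–Nori theorem on polycyclic Kähler groups nor the classification of Kähler nilmanifolds. Both are replaced by a dimension count and one application of Liouville's theorem for subharmonic functions.

## 1. Introduction

A *compact solvmanifold* is a compact quotient $G/D$, where $G$ is a connected solvable Lie group and $D$ is a closed, not necessarily discrete, subgroup. It is of *completely solvable type* if $G$ is simply connected, $D$ is discrete, and every $\operatorname{ad}\xi$, $\xi\in\mathfrak g$, has only real eigenvalues. A *finite quotient* of a complex torus is a quotient by a finite group acting freely and holomorphically. Complex structures and Kähler metrics are not assumed to be invariant.

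**Theorem A** (Hasegawa [H3]). *A compact solvmanifold admits a Kähler structure if and only if it is a finite quotient of a complex torus which has the structure of a complex torus bundle over a complex torus. A compact solvmanifold of completely solvable type admits a Kähler structure if and only if it is a complex torus.*

We prove these descriptions up to biholomorphism for every Kähler structure, with the Albanese map as the bundle projection. The main step is the following result. Recall that a group is *poly-$\mathbb Z$* if it has a finite subnormal series with infinite cyclic quotients.

**Theorem B** (Baues–Cortés [BC]). *A compact connected aspherical Kähler manifold with poly-$\mathbb Z$ fundamental group has a finite cover biholomorphic to a complex torus.*

### Earlier proofs

The completely solvable case was conjectured by Benson and Gordon [BG2], and the general case by Hasegawa [H2]. The simplest previous route I know is that of Arapura [A] and Hasegawa [H3], presented in detail in [BC]. (A gap in [A] is noted in [H3, BC].) It combines three theorems.

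1. *A polycyclic Kähler group is virtually nilpotent* (Arapura–Nori [AN]). The proof, as explained in [BC], uses Beauville's structure theorem for the cohomology jump loci of rank-one local systems, Kronecker's theorem on algebraic integers, and algebraic hulls of polycyclic groups.
2. *A Kähler nilmanifold is a torus* (Benson–Gordon [BG1], Hasegawa [H1]). These proofs use Nomizu's theorem, followed by an analysis of the Lefschetz property or of formality in Lie algebra cohomology.
3. *A Kähler homotopy torus is a complex torus* (Catanese [Cat], Baues–Cortés [BC]).

Most of the work lies in (1) and (2), which [A] and [H3] quote. Campana [C2] and Delzant [De] extended (1) to larger classes of solvable groups. Brudnyi [Bru] gave another approach, through a factorization theorem for solvable representations of Kähler groups.

### What is new

The theorems are known; the contribution is the proof. We replace (1) and (2) together by one statement, proved directly as Proposition 4:

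> In the setting of Theorem B, if the Albanese map is not injective on $\pi_1$, then some finite cover has larger first Betti number.

The first Betti numbers of the finite covers are bounded, so Theorem B follows after a short degree argument, which we include. There is no separate nilpotent case.

The only Hodge theory needed is that of ordinary $H^1$, including the holomorphic variation of periods. We use no jump loci, Higgs bundles, algebraic hulls, Lie algebra cohomology or minimal models. We also do not need Mostow's rigidity theorem, Bieberbach's theorems, or a reduction to discrete isotropy.

The individual devices have precedents. Lemma 1 is a weight-one relative of Griffiths' theorem of the fixed part [G]; see [Mi] for related plurisubharmonicity properties of extremal length. The observation in Lemma 2 is folklore. The last step of Proposition 4 is the mechanism behind Blanchard's theorem on Kähler fibre bundles [Bl] and Campana's work on nilpotent Kähler groups [C1]. The degree argument follows the idea of [Cat, BC].

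## 2. Standard facts

We use the following classical results. Cohomology has real coefficients unless stated otherwise.

**Hodge theory in degree one** [V, Chapters 6, 10, 12]. For a compact Kähler manifold $X$ we have $H^1(X;\mathbb C)=H^{1,0}\oplus\overline{H^{1,0}}$, where $H^{1,0}$ is the space of holomorphic $1$-forms. In a smooth holomorphic family of such manifolds, the subspace $H^{1,0}$ varies holomorphically. If $X$ is connected, the Albanese map $\alpha:X\to\mathbb C^q/\Lambda$ is a holomorphic map to a complex torus which identifies $\Lambda$ with $H_1(X;\mathbb Z)/\text{torsion}$.

**Complex analysis** [GH].

- A proper holomorphic map sends analytic sets to analytic sets (Remmert).
- Stokes' theorem holds on compact analytic sets.
- A holomorphic map between manifolds of equal dimension has positive local degree at an isolated point of a fibre. If it is bijective, it is biholomorphic.

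**Liouville's theorem** [Ran, §3.6]. A subharmonic function on the complement of a closed discrete subset of $\mathbb C$ is constant if it is bounded above.

**Poly-$\mathbb Z$ groups** [S, Chapter 1]. The *Hirsch length* $h(S)$ of a poly-$\mathbb Z$ group $S$ is the number of infinite cyclic quotients in its series. It is additive in extensions. Subgroups of $S$ are poly-$\mathbb Z$, hence finitely generated. If $S\neq1$, then $S$ surjects onto $\mathbb Z$.

Induction on $h(S)$, using the Wang sequence of such a surjection, gives
$$H^i(S;k)=0\quad\text{for } i>h(S)\text{ and any field }k,\qquad H^{h(S)}(S;\mathbb F_2)=\mathbb F_2 .$$
In particular, a closed aspherical manifold with fundamental group $S$ has real dimension $h(S)$.

**Solvable Lie groups.** The next two facts are used only in §5.

- A compact solvmanifold $G/D$ is a fibre bundle over a torus with a compact nilmanifold as fibre (Mostow [Mo]; see [Rag, Chapter III]). Hence it is aspherical, and its fundamental group is an extension
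$$1\to N\to\Gamma\to\mathbb Z^r\to1 \tag{M}$$
with $N$ finitely generated, torsion-free and nilpotent. In particular, $\Gamma$ is poly-$\mathbb Z$.
- If $G$ is simply connected and solvable, and every $\operatorname{ad}\xi$ has only real eigenvalues, then $\exp:\mathfrak g\to G$ is bijective [Di].

## 3. Hodge norms over $\mathbb C^q$ are constant

Let $(F,\omega)$ be a compact Kähler manifold of pure dimension $d\ge1$, possibly disconnected. On $H^1(F;\mathbb C)$ put
$$Q(a,b)=\int_F a\wedge b\wedge\omega^{d-1}.$$
For each real class $a$ there is a unique real class $Ja$ with $a+iJa\in H^{1,0}$.

The form $Q$ vanishes on $H^{1,0}\times H^{1,0}$ by type, and $iQ(\varphi,\bar\varphi)>0$ for $0\ne\varphi\in H^{1,0}$. Therefore $Q(a,Jb)$ is a $J$-invariant inner product on $H^1(F)$, and $Q$ is symplectic. The *Hodge norm* is given by $\|a\|^2=Q(a,Ja)$. The Cauchy–Schwarz inequality gives
$$|Q(a,b)|\le\|a\|\,\|b\|\qquad\text{for real } a,b. \tag{CS}$$

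**Lemma 1.** *Let $Y$ be a connected Kähler manifold of dimension greater than $q$, and let $f:Y\to\mathbb C^q$ be a proper surjective holomorphic map. Let $U$ be its set of regular values. Suppose that $v\in H^1(Y)$ has nonzero restriction to $F_z=f^{-1}(z)$ for every $z\in U$. Then the Hodge norm $\|v\|_z$ of this restriction does not depend on $z\in U$.*

*Proof.* We show that the continuous negative function
$$u(z)=-\frac1{\|v\|_z^2}$$
is plurisubharmonic on $U$.

Fix $z_0\in U$. Over a small ball around $z_0$ the family is differentiably trivial, so we identify all the spaces $H^1(F_z)$ with one space $W$. The form $Q$ and the vector $v\in W$ are independent of $z$, because $[\omega]$ and $v$ are classes on $Y$. The subspace $P_z=H^{1,0}(F_z)\subset W_{\mathbb C}$ varies holomorphically.

Choose a Lagrangian subspace $E\subset W$ containing $v$. Since $Q(\varphi,\bar\varphi)=0$ for $\varphi\in E_{\mathbb C}$, we have $P_z\cap E_{\mathbb C}=0$. By dimension, $W_{\mathbb C}=P_z\oplus E_{\mathbb C}$.

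Put $w=J_{z_0}v$ and $c=Q(v,w)=\|v\|_{z_0}^2$. There is a unique $e_z\in E_{\mathbb C}$ with $w+e_z\in P_z$, and it depends holomorphically on $z$. We have $e_{z_0}=-iv$, because $w-iv=-i(v+iw)\in P_{z_0}$.

Let $w_z=w+\operatorname{Re}e_z$, so that $J_zw_z=\operatorname{Im}e_z$. As $Q$ vanishes on $E\times E$,
$$Q(v,w_z)=c,\qquad \|w_z\|_z^2=Q(w+\operatorname{Re}e_z,\operatorname{Im}e_z)=\operatorname{Im}Q(w,e_z).$$
Applying (CS) to $v$ and $w_z$ gives
$$u(z)\ \ge\ -c^{-2}\operatorname{Im}Q(w,e_z).$$
The right side is pluriharmonic, and both sides equal $-1/c$ at $z_0$. So $u$ satisfies the sub-mean inequality on small circles about $z_0$ in every complex line. Thus $u$ is plurisubharmonic.

By Remmert's theorem, $\mathbb C^q\setminus U$ is analytic. The complex line through two points of $U$ therefore meets it in a closed discrete set. By Liouville's theorem, $u$ takes the same value at the two points. ∎

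## 4. Proof of Theorem B

Let $(X,\omega)$ be a compact connected aspherical Kähler manifold of complex dimension $n$, with poly-$\mathbb Z$ fundamental group $\Gamma$ and universal cover $\widetilde X$. All covers carry the pulled-back Kähler structure.

**Lemma 2.** *Let $S\subset\Gamma$ be a subgroup. If $\widetilde X/S$ contains a compact irreducible analytic subset $Z$ of dimension $m$, then $2m\le h(S)$.*

*Proof.* Since $\int_Z\omega^m>0$, the class $[\omega]^m$ is nonzero in $H^{2m}(\widetilde X/S)=H^{2m}(S)$. ∎

Let $\alpha:X\to A=\mathbb C^q/\Lambda$ be the Albanese map, so that $b_1(X)=2q$. Put
$$K=\ker(\alpha_*:\Gamma\to\Lambda),\qquad Y=\widetilde X/K,\qquad V=H^1(Y)=\operatorname{Hom}(K,\mathbb R).$$
Since $\alpha_*$ is onto, $Y=X\times_A\mathbb C^q$. Thus $\alpha$ lifts to a proper, $\Lambda$-equivariant holomorphic map $f:Y\to\mathbb C^q$. With $d=n-q$, we have
$$h(K)=h(\Gamma)-2q=2d .$$
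In particular, $b_1(X)\le2n$.

**Lemma 3.**

(a) *All fibres of $f$ have dimension at most $d$, and $f$ is surjective.*

(b) *If $z$ is a regular value of $f$, the restriction $V\to H^1(F_z)$ is injective.*

*Proof.* (a) The bound is Lemma 2 with $S=K$. Let $r$ be the maximal rank of $df$. By the rank theorem, some fibre has a component of dimension $n-r$. Hence $n-r\le n-q$, and so $r=q$. The analytic set $f(Y)$ therefore has nonempty interior and equals $\mathbb C^q$.

(b) Let $F$ be a component of $F_z$. It is a compact complex manifold of dimension $d$. Suppose that a nonzero $v:K\to\mathbb R$ restricts to zero on $F$. Then the inclusion $F\subset Y$ lifts to an embedding of $F$ in $\widetilde X/\ker v$. But $v(K)$ is free abelian of positive rank, so $h(\ker v)<h(K)=2d$. This contradicts Lemma 2. ∎

**Proposition 4.** *If $K\neq1$, then $X$ has a finite connected cover $X'$ with $b_1(X')>b_1(X)$.*

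*Proof.* Since $K$ is a nontrivial poly-$\mathbb Z$ group, we have $d\ge1$ and $V\ne0$. Regular values of $f$ exist by Sard's theorem. By Lemma 3, each regular value $z$ gives a norm $\|\cdot\|_z$ on $V$. By Lemma 1, this norm does not depend on $z$.

A deck transformation $\lambda\in\Lambda$ maps $F_z$ biholomorphically and isometrically onto $F_{z+\lambda}$. Hence
$$\|\lambda^*v\|_z=\|v\|_{z+\lambda}=\|v\|_z .$$
So the action of $\Lambda$ on $V$ preserves a norm. It also preserves the lattice $\operatorname{Hom}(K,\mathbb Z)$. It therefore has finite image, and its kernel $\Lambda'$ has finite index in $\Lambda$.

Put $X'=Y/\Lambda'$ and $A'=\mathbb C^q/\Lambda'$, and let $g:X'\to A'$ be the surjection induced by $f$. Both $X'$ and $A'$ are aspherical, and $\Lambda'$ acts trivially on $V$. The five-term exact sequence of the extension $1\to K\to\pi_1(X')\to\Lambda'\to1$ therefore reads
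$$0\to H^1(A')\to H^1(X')\to V\to H^2(A')\xrightarrow{\,g^*\,}H^2(X').$$

The last map is injective. Indeed, if $0\ne\beta\in H^2(A')$, Poincaré duality gives a class $\beta'$ such that $\beta\cup\beta'$ is represented by a positive volume form $\tau$. The form $g^*\tau\wedge\omega^d$ is nonnegative, and it is positive wherever $g$ is a submersion. Its integral is thus positive, which forces $g^*\beta\ne0$.

It follows that $b_1(X')=2q+\dim V>b_1(X)$. ∎

*Proof of Theorem B.* Every finite connected cover of $X$ satisfies the same hypotheses as $X$, and so has $b_1\le 2n$. Replace $X$ by one with maximal $b_1$. By Proposition 4, $K=1$, and hence $d=0$.

Now $\alpha:X\to A$ is a map of aspherical manifolds inducing an isomorphism on $\pi_1$. It is therefore a homotopy equivalence and has degree $\pm1$. By Lemma 3(a), its fibres are finite and nonempty. Each point of a fibre contributes a positive local degree, so each fibre is a single point. Thus $\alpha$ is biholomorphic. ∎

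## 5. Proof of Theorem A

**Lemma 5.** *Let $X$ be a compact complex manifold with a finite unramified cover biholomorphic to a complex torus. Let $p:X\to\mathbb C^q/\Lambda$ be a surjective holomorphic map to a complex torus. Suppose that $p_*:\pi_1(X)\to\Lambda$ is onto and has nilpotent kernel $K$. Then $X$ is a finite quotient of a complex torus, and $p$ is a holomorphic fibre bundle whose fibre is a complex torus.*

*Proof.* Write $X=\mathbb C^n/\Gamma$, where $\Gamma$ contains a lattice of translations with finite index. Intersecting its conjugates gives such a lattice $L$ which is normal in $\Gamma$. Thus $X$ is the quotient of $\mathbb C^n/L$ by the free action of the finite group $\Gamma/L$.

Each $\gamma\in\Gamma$ normalizes $L$, so its derivative is $L$-periodic and hence constant. Therefore $\gamma$ is affine. Its linear part $B_\gamma$ has finite order, since $\Gamma/L$ is finite.

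Let $\gamma\in K$ and $\ell\in L$. The commutator $[\gamma,\ell]$ is the translation by $(B_\gamma-1)\ell$, and it lies in $K\cap L$. As $K$ is nilpotent, repeated commutators with $\gamma$ give $(B_\gamma-1)^jL=0$ for large $j$. So $B_\gamma$ is unipotent and of finite order, which means $B_\gamma=1$. Thus $K$ consists of translations.

A lift $\tilde p:\mathbb C^n\to\mathbb C^q$ of $p$ also has $L$-periodic derivative. It is therefore affine, and it is surjective because $p$ is. Choose affine coordinates in which $\tilde p$ is the projection $\mathbb C^d\times\mathbb C^q\to\mathbb C^q$. The translations in $K$ preserve $\tilde p$, so $K\subset\mathbb C^d\times0$. The pullback of $p$ to $\mathbb C^q$ is then the projection
$$\mathbb C^n/K=(\mathbb C^d/K)\times\mathbb C^q\longrightarrow\mathbb C^q .$$
Hence $p$ is holomorphically locally trivial. Its fibre $\mathbb C^d/K$ is compact, so it is a complex torus. ∎

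*Proof of Theorem A.* Let $X$ be a compact solvmanifold with a Kähler structure, and let $\Gamma=\pi_1(X)$. By §2, $X$ is aspherical and $\Gamma$ is poly-$\mathbb Z$. By Theorem B, a finite cover of $X$ is a complex torus.

The Albanese map $\alpha$ of $X$ is surjective by Lemma 3(a). The homomorphism $\Gamma\to\mathbb Z^r$ in (M) factors through $H_1(X;\mathbb Z)/\text{torsion}$. Hence $K=\ker\alpha_*$ lies in $N$ and is nilpotent. By Lemma 5, $X$ is a finite quotient of a complex torus, and $\alpha$ is a complex torus bundle over a complex torus.

Conversely, any finite quotient of a complex torus is Kähler: average a Kähler form on the torus over the finite group.

Finally, suppose that the Kähler solvmanifold $X=G/\Gamma$ is of completely solvable type. Since $\exp$ is bijective, $m$-th roots in $G$ are unique. Consequently, if $x$ commutes with $y^m$, then $x$ commutes with $y$, because $(xyx^{-1})^m=y^m$.

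We have shown that $\Gamma$ has a normal abelian subgroup of some finite index $m$. So for any $a,b\in\Gamma$, the elements $a^m$ and $b^m$ commute. Applying the preceding observation twice shows that $a$ and $b$ commute. Thus $\Gamma$ is free abelian, and $K=1$. The fibre of the torus bundle $\alpha$ is then a point, so $X$ is a complex torus. The converse is immediate. ∎

**Remark.** Hasegawa also observes that a finite quotient $X$ of a complex torus which is a holomorphic torus bundle $p:X\to\mathbb C^q/\Lambda$ is automatically a solvmanifold. This can be read off from the proof of Lemma 5, which applies because $K$ is the abelian fundamental group of the fibre.

Choose the splitting $\mathbb C^d\times\mathbb C^q$ orthogonal for a Hermitian inner product invariant under the finite group $\{B_\gamma\}$. Each $\gamma\in\Gamma$ then has the form
$$(w,z)\mapsto(\rho(\lambda)w+t_\gamma,\ z+\lambda),\qquad\lambda=p_*\gamma,$$
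for a homomorphism $\rho:\Lambda\to U(d)$. Diagonalize $\rho$ and choose logarithms on a basis of $\Lambda$. This extends $\rho$ to a homomorphism of real Lie groups $\mathbb C^q\to U(d)$. The maps
$$(w,z)\mapsto(\rho(s)w+t,\ z+s),\qquad (t,s)\in\mathbb C^d\times\mathbb C^q,$$
form a simply connected solvable Lie group $G$ which contains $\Gamma$ and acts simply transitively on $\mathbb C^n$. So $X$ is diffeomorphic to $\Gamma\backslash G$.
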